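\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\step}{\vskip 3mm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Recursive amplitudes for arbitrary massless particles\\
       and the sufficiency of the four-particle test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
N\"utzi and Reiterer characterized the tree amplitudes of Yang-Mills
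theory and General Relativity by a recursion for their residues, and
solved it using Feynman graphs. We study the same recursion for any
finite collection of massless particles in four dimensions, with no
Lagrangian or field equation given. Suppose the three-point coupling is
unitary, or that all helicities are at most one in absolute value. We
prove that if the recursion can be solved for four legs, then it can be
solved for all numbers of legs, and we parametrize all solutions by
contact terms. This includes supergravity and couplings with any number
of derivatives. The proof uses local cohomology to show that the
conservation laws of the soft theorems are the only obstruction, and
Bott's theorem to show that these laws can always be restored. The
hypothesis cannot be dropped. For every $n\geq 4$ we construct a
non-unitary coupling, with helicities at most $3/2$, whose recursion can
be solved up to $n$ legs and no further.
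\end{abstract}

\tableofcontents

%=====================================================================
\section{Introduction}

A tree scattering amplitude of massless particles has simple poles, and
its residues are products of amplitudes with fewer legs. One can read
this as a recursion whose only input is a list of particles and a
three-point coupling. N\"utzi and Reiterer \cite{NR} gave the recursion
a precise algebro-geometric meaning. They proved that for Yang-Mills
theory (YM) and General Relativity (GR) it has exactly one solution of
the appropriate homogeneity \cite[Theorems 10.11, 10.16]{NR}. Their
uniqueness proof uses Hartogs extension. Their existence proof uses
Feynman graphs, so it needs the field equations in advance.

For most couplings the recursion already has no solution for four legs.
This is the four-particle test of Benincasa and Cachazo \cite{BC},
developed further in \cite{ST,MR1,AHH} and recently in \cite{Se,Tr}. It
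produces the Jacobi identity, the equivalence principle and
supersymmetry as necessary conditions. A question that goes back to
\cite{BC}, see also the introduction of \cite{ST}, is whether five or
more legs impose further conditions on the coupling.
\step

We answer this question for all finite collections of massless particles
in four dimensions. The paper has two parts.
\begin{description}
\item[\textnormal{\emph{Part I, Sections \ref{sec:local} and \ref{sec:soft}.}}]
We study one step of the recursion, from $n\geq 4$ legs to $n+1$ legs.
For every coupling, the obstruction is located where a single spinor
vanishes. For the couplings needed in Part II we compute it, and find a
converse to the soft theorems:
\begin{quote}
\emph{The amplitude $A_{n+1}$ exists if and only if $A_n$ conserves the
charges associated to the particles of helicity $\pm1,\pm\frac32,\pm2$.}
\end{quote}
See Proposition \ref{prop:global} and Theorem \ref{thm:soft}.
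\item[\textnormal{\emph{Part II, Sections \ref{sec:unitary},
\ref{sec:main} and \ref{sec:counter}.}}]
We study the whole recursion. The main result is Theorem \ref{thm:main}:
\begin{quote}
\emph{Suppose a coupling is unitary, or has only helicities $|h|\leq1$.
If it passes the four-particle test, then amplitudes exist for all
numbers of legs. At each step they are unique up to the addition of a
conserved contact term, and every such choice can be continued.}
\end{quote}
Unitarity here is a reality and positivity condition on the particles
and the coupling alone. Theorem \ref{thm:counter} shows that the
statement is sharp:
\begin{quote}
\emph{For every $n\geq4$ there is a coupling with $|h|\leq\frac32$ that
passes the $n$-particle test and fails the $(n+1)$-particle test.}
\end{quote}
\end{description}
The existence and uniqueness of recursive amplitudes for YM and GR is a
special case, see Corollary \ref{cor:hom}. We do not treat masses, other
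dimensions, infinitely many particles, or loops.
\step

The closest earlier results use BCFW shifts. Schuster and Toro \cite{ST}
and He and Zhang \cite{HZ} showed that the four-particle test suffices
for pure YM. Schuster and Toro also outlined the argument for pure
gravity, and McGady and Rodina \cite{MR2} completed it. These proofs rely
on decay at infinity under a shift, which fails for general couplings.
Sung \cite{Su} recently solved a completion problem for planar
$\mathcal{N}=4$ gauge theory using string integrals. That problem has an
additional parity condition and is not a special case of ours. When a
gauge invariant Lagrangian is known, existence follows from Feynman
graphs. To our knowledge, Theorems \ref{thm:soft}(b), \ref{thm:main} and
\ref{thm:counter} are new.

Several ingredients are not new. The geometric setting, and the
suggestion to study local cohomology along soft loci, are from
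\cite{NR}. The necessity of the conservation laws is due to Weinberg
\cite{We} and to Grisaru and Pendleton \cite{GP}, and the role of Lorentz
invariance at subleading order to Cachazo and Strominger \cite{CS}. The
conclusions of Section \ref{sec:unitary} are known in the physics
literature \cite{BC,MR1,AHH}; we prove them in the form that we need.
The flag variety of spinors is studied in \cite{EPS}, and the solution of
the supersymmetric Ward identities in \cite{EFK}.

%=====================================================================
\section{An informal overview}

This section explains the ideas and is not used in the proofs.
\step
{\bf Uniqueness and existence.}
To find a function with prescribed poles is an additive Cousin problem.
Hartogs extension says that on the variety $X$ of spinors, a subset of
codimension two does not matter for regularity. Since $X$ is
Cohen-Macaulay, there is an analogous statement one cohomological degree
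higher: a subset of codimension three does not matter for solvability.
So it suffices to solve the problem locally, at the generic point of each
subvariety of codimension at most two.
\step
{\bf Local Feynman rules.}
Near a point where no external or internal momentum vanishes, the lower
amplitudes can be written as sums over trees with regular vertices. These
vertices are defined only locally and are not Lorentz invariant. The sum
over trees with one more leg is nevertheless a local solution.
\step
{\bf Soft loci.}
There remain the loci where one spinor vanishes. Many poles pass through
such a locus. The familiar soft factor has all of these poles, and also a
spurious one that depends on a reference spinor. The spurious pole can be
removed exactly when a conservation law holds.
\step
{\bf Restoring the conservation laws.}
A new amplitude need not be conserved, but its residues are. The
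obstruction to correcting it by a contact term lies in $H^1$ of a
homogeneous vector bundle on the flag variety $\Fl(2,N-2;N)$. Because
spinors have two components, Bott's theorem puts all cohomology of this
bundle in even degrees.
\step
{\bf Where unitarity is used.}
Unitarity forces the supercharges to generate a Clifford algebra, and
this is what produces the vector bundle. Without it a supercharge can act
on only a few of the particles. Its conservation can then force a contact
term, which produces a pole with one more leg, which forces another
contact term. We build such a chain of any length and omit its last link.

%=====================================================================
\section{Preliminaries}\label{sec:pre}

{\bf Particles.}
We work over $\C$. The particles span a finite-dimensional vector space
\[
 W=\textstyle\bigoplus_{h\in\frac12\Z}W_h
\]
graded by helicity. Elements of $W_h$ have parity $2h$, and the Koszul
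sign rule applies to all tensor products. We fix a nondegenerate bilinear
form $\beta$ that pairs $W_h$ with $W_{-h}$ and is graded symmetric,
$\beta(x,y)=(-1)^{|x|}\beta(y,x)$. For an operator $g$ on $W$ we write
$g_j$ for its action on the $j$th factor of $W^{\otimes N}$. Odd
operators on different factors anticommute.
\step
{\bf Spinors and momenta.}
For $v_i,w_i\in\C^2$ set
\[
 k_i=v_iw_i^T\qquad \an{ij}=\det(v_i\,v_j)\qquad [ij]=\det(w_i\,w_j)
\]
Set $k_J=\sum_{i\in J}k_i$ and $Q_J=\det k_J$, so that
$Q_{ij}=\an{ij}[ij]$. Let $X_N\subseteq\C^{4N}$ be the variety of spinors
with $k_1+\ldots+k_N=0$, and let $K_N$ be its image in the space of
momenta. A \emph{channel} is an unordered pair $\{J,J^c\}$ with
$2\leq|J|\leq N-2$. It \emph{contains} a prime divisor $D$ if $Q_J$
vanishes on $D$. The variety $X_3$ has two irreducible components,
$X_3^+$ where the $v_i$ are proportional and $X_3^-$ where the $w_i$ are
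proportional. We use the following results of
\cite[7.4, 7.10, 7.14, 7.16]{NR}.
\begin{itemize}
\item[(G1)] For $N\geq3$, $X_N$ is a complete intersection of dimension
$4N-4$, hence Cohen-Macaulay. For $N\geq4$, both $X_N$ and $K_N$ are
irreducible and normal.
\item[(G2)] If a channel $\{J,J^c\}$ contains $D$, then $Q_J$ vanishes to
first order along $D$, and $k_J$ and all $k_i$ are generically nonzero
on $D$.
\item[(G3)] For $N\geq5$ no prime divisor is contained in two channels.
For $N=4$ the channels contain eight prime divisors. Six are the $D_{ij}$,
on which $\an{ij}=[kl]=0$ for $\{i,j,k,l\}=\{1,2,3,4\}$, and each of
these lies in one channel. On the other two all $v_i$, respectively all
$w_i$, are proportional, and they lie in all three channels.
\end{itemize}
In \cite{NR}, (G2) and (G3) are stated for $K_N$. They hold for $X_N$ as
well, since $X_N\to K_N$ is a $(\C^\times)^N$-bundle where no $k_i$
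vanishes, and the complement of this locus has codimension at least two
in both varieties.
\step
{\bf Covariance. Contact terms. Averaging.}
A rational function on $X_N$ with values in $W^{\otimes N}$ is
\emph{covariant} if:
\begin{itemize}
\item It is invariant under the Lorentz group $\SL_2\times\SL_2$, and
under permutations acting simultaneously on arguments and values.
\item Its component in $W_{h_1}\otimes\cdots\otimes W_{h_N}$ is
multiplied by $\prod t_i^{-2h_i}$ under the little group transformation
$(v_i,w_i)\mapsto(t_iv_i,t_i^{-1}w_i)$.
\end{itemize}
Taking all $t_i=-1$ shows that its values are even. A \emph{contact term}
is a covariant polynomial. Covariance is invariance under a reductive
group. In a rational representation of such a group, every nonempty
stable affine subspace contains an invariant vector, obtained by applying
the Reynolds operator. We refer to this as \emph{averaging}. A function
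has \emph{bidegree} $(a,b)$ if it is homogeneous of degree $2a$ in the
$v_i$ and $2b$ in the $w_i$. For Lorentz invariant functions, $a$ and $b$
are integers.
\step
{\bf Couplings.}
Let $c=\sum c_{h_1h_2h_3}\in W^{\otimes3}$. Its nonzero helicity
components are called \emph{vertices}, and $H=h_1+h_2+h_3$ is the
\emph{weight} of a vertex. Let $c^H$ be the part of weight $H$. We call
$c$ a \emph{coupling} if all weights are integers, $c^0=c_{000}$, and
$c^H$ is graded symmetric for even $H$ and graded antisymmetric for odd
$H$. It defines the standard covariant three-point amplitude \cite{BC}
\begin{equation}\label{eq:A3}
\begin{aligned}
A_3&=\textstyle\sum_{H\geq0}c_{h_1h_2h_3}\,
      [12]^{H-2h_3}[23]^{H-2h_1}[31]^{H-2h_2}&&\text{on }X_3^+\\
A_3&=\textstyle\sum_{H\leq0}c_{h_1h_2h_3}\,
      \an{12}^{2h_3-H}\an{23}^{2h_1-H}\an{31}^{2h_2-H}&&\text{on }X_3^-
\end{aligned}
\end{equation}
Leg $i$ of a vertex is \emph{singular} if the exponent $\pm(H-2h_i)$ in
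\eqref{eq:A3} is negative.

\begin{lemma}[Regularity of $A_3$]\label{lem:A3}
Near a point of $X_3$ where no $k_i$ vanishes, $A_3$ is the restriction
of a single regular function on the ambient space.
\end{lemma}
\begin{proof}
Pick a linear form $\lambda$ such that all $t_i=\lambda(v_i)$ are nonzero
at the point. On $X_3$ we have $\sum t_iw_i=0$, hence $[23]=[12]t_1/t_3$
and $[31]=[12]t_2/t_3$. So a term of weight $H>0$ is $[12]^H$ times a
regular function, and this expression vanishes on $X_3^-$. Negative
weights are analogous, and the term of weight zero is the same constant
on both components.
\end{proof}

{\bf The recursion.}
Let $N\geq4$. Suppose covariant functions $A_3,\ldots,A_{N-1}$ are given,
where $A_3$ is as above and the others are regular outside the channels.
If $\{J,J^c\}$ contains $D$, write $k_J=vw^T$ at the generic point of $D$
and set
\begin{equation}\label{eq:fusion}
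F_J=\beta\Big(A_{|J|+1}\big((v_i,w_i)_{i\in J},(v,-w)\big)\otimes
              A_{|J^c|+1}\big((v,w),(v_i,w_i)_{i\notin J}\big)\Big)
\end{equation}
Here $\beta$ contracts the two middle factors, and the remaining factors
are put back in order. This is defined by (G2), (G3) and Lemma
\ref{lem:A3}. By covariance and the symmetry of $\beta$, it does not
depend on the factorization of $k_J$ and is unchanged under
$J\leftrightarrow J^c$. A rational function $A$ has the \emph{prescribed
pole} along $D$ if
\begin{equation}\label{eq:rec}
A-\sum_{\text{channels containing }D}\frac{\widetilde F_J}{Q_J}
\qquad\text{is regular along }D
\end{equation}
where $\widetilde F_J$ is any extension of $F_J$ that is regular along
$D$. Regular along $D$ means regular at its generic point. If no channel
contains $D$, then \eqref{eq:rec} says that $A$ has no pole there.

\begin{definition}[Recursive amplitudes and the $n$-particle test]
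A recursive amplitude for $c$ is a sequence $(A_3,\ldots,A_n)$ of
covariant functions, starting with \eqref{eq:A3}, in which each $A_N$
with $N\geq4$ has the prescribed pole along every prime divisor of $X_N$.
If one exists, we say that $c$ passes the $n$-particle test. An infinite
such sequence is called complete.
\end{definition}
This is \cite[Definition 10.8]{NR} for general $W$ and $c$ and without a
homogeneity condition. Sections of the helicity sheaf are written as
functions of spinors, as in the proof of \cite[Theorem 9.3]{NR}. The
four-particle test involves all eight divisors in (G3), as in
\cite{NR,Tr}.
\step
{\bf Mirror symmetry.}
Exchange $v_i\leftrightarrow w_i$, reverse the sign of the helicity
grading, and replace $\beta$ by
\[
 \beta'(x,y)=(-1)^{|x|}\beta(x,y)
\]
This maps recursive amplitudes to recursive amplitudes. The sign in
$\beta'$ accounts for the little group transformation from $(v,-w)$ to
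$(-v,w)$ in \eqref{eq:fusion}.

\begin{definition}[Unitary coupling]\label{def:unitary}
A coupling is unitary if there are antilinear maps
$*:W_h\to W_{-h}$ with $x^{**}=(-1)^{|x|}x$ such that:
\begin{itemize}
\item $(x,y)=\beta(x^*,y)$ is a positive definite Hermitian form on $W$.
\item For all $h_1,h_2,h_3$ there is a $\theta\in\C^\times$ with
$c_{-h_1,-h_2,-h_3}=\theta\,(*\otimes*\otimes*)\,c_{h_1h_2h_3}$.
\end{itemize}
\end{definition}
In physics the $\theta$ are phases that depend on conventions; we allow
any values. The definition is mirror symmetric, and it implies
$\beta(x^*,y^*)=\overline{\beta(x,y)}$.

%=====================================================================
\section*{Part I}
\addcontentsline{toc}{section}{Part I}
In this part a recursive amplitude $(A_3,\ldots,A_{N-1})$ with $N\geq4$
is given, and we ask whether it extends by one step.

\section{The obstruction lies where a spinor vanishes}\label{sec:local}

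The coupling is arbitrary in this section. A \emph{local solution} at an
irreducible subvariety $S\subseteq X_N$, for example a point, is a
rational function that has the prescribed pole along every prime divisor
through $S$. It need not be covariant.

\begin{lemma}[Local Feynman rules]\label{lem:trees}
There is a local solution at every point $p\in X_N$ such that
$k_J(p)\neq0$ for all nonempty proper subsets $J$.
\end{lemma}
\begin{proof}
Call a nonempty proper subset $J$ on-shell if $Q_J(p)=0$. Singletons are
on-shell. For each on-shell $J$ choose a map $\sigma_J:k\mapsto(v,w)$,
regular near $k_J(p)$ in $\C^4$, such that $k=vw^T$ whenever $\det k=0$.
For example, pick a nonzero entry of $k$, let $v$ be its column, and let
$w^T$ be its row divided by that entry. Arrange that $\sigma_J(k)=(v,w)$
implies $\sigma_{J^c}(-k)=(v,-w)$.

Let $\pi$ be a partition of $\{1,\ldots,N\}$ into $m\geq3$ on-shell
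blocks. It determines a point $p_\pi=(k_B(p))_{B\in\pi}$ of $K_m$. The
$\sigma_B$ trivialize the bundle $X_m\to K_m$ near $p_\pi$. We use them
to transfer functions with given little group weights, and the condition
\eqref{eq:rec}, to $K_m$. For $m<N$ let $a_\pi$ be the transfer of $A_m$.

A $\pi$-tree is a tree whose leaves are the blocks of $\pi$, whose nodes
have valence at least three, and each of whose internal lines cuts
$\{1,\ldots,N\}$ into two on-shell sets. Each node determines a partition
$\pi'$ into on-shell blocks. We have $\pi'=\pi$ for the tree with one
node, and $|\pi'|<m$ otherwise. By induction on $m<N$ we construct even
functions $\Gamma_\pi$, regular near $p_\pi$ in the ambient space
$(\C^4)^m$, such that on $K_m$
\begin{equation}\label{eq:trees}
a_\pi=\sum_{\pi\text{-trees}}
\big(\Gamma_{\pi'}\text{ at each node, }\ \beta/Q_J\text{ on each internal line }J\big)
\end{equation}
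For $m=3$ use Lemma \ref{lem:A3}.

Let $4\leq m\leq N$. The sum $\Sigma_\pi$ over all $\pi$-trees with at
least one internal line is already defined. Let $D$ be a prime divisor of
$K_m$ through $p_\pi$. Every channel that contains $D$ is on-shell. No
tree has two lines whose channels contain $D$, by (G3) if $m\geq5$ and
trivially if $m=4$. Suppose $\{J,J^c\}$ contains $D$. Cutting the line
$J$ gives a bijection between the $\pi$-trees that have this line and the
pairs of trees for the partitions
\[
\{B\in\pi\mid B\subseteq J\}\cup\{J^c\}\qquad\qquad
\{J\}\cup\{B\in\pi\mid B\subseteq J^c\}
\]
By \eqref{eq:trees} for these partitions, and by the choice of
$\sigma_{J^c}$, the sum of these trees is $1/Q_J$ times a function that
is regular along $D$ and restricts to $F_J$. Hence $\Sigma_\pi$ has the
prescribed pole along every such $D$.

If $m<N$, then $a_\pi-\Sigma_\pi$ is regular at $p_\pi$ because $K_m$ is
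normal, and we let $\Gamma_\pi$ be an extension of it. If $m=N$, then
$\Sigma_\pi$ is the required local solution.
\end{proof}

\begin{prop}[From local to global]\label{prop:global}
Let $N\geq5$. Then $(A_3,\ldots,A_{N-1})$ extends by one step if and only
if there is a local solution at each of the $2N$ subvarieties $\{v_i=0\}$
and $\{w_i=0\}$.
\end{prop}
\begin{proof}
Necessity is clear. For sufficiency, note that these subvarieties are
isomorphic to $\C^2\times X_{N-1}$, so they are irreducible of
codimension two. For a channel we have
$\{k_J=0\}\simeq X_{|J|}\times X_{|J^c|}$. Since $\dim X_2=5$ and at most
one factor is $X_2$, this has codimension at least three by (G1).

A local solution at $S$ violates \eqref{eq:rec} for only finitely many
prime divisors, none of which contains $S$. It is therefore a local
solution at all points of an open set that meets $S$. By Lemma
\ref{lem:trees} and the hypothesis, the set $Y$ of points without a local
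solution is closed and has codimension at least three.

Cover $X_N-Y$ by open sets that carry solutions. By normality their
differences are regular, and they form a \v{C}ech cocycle. For an affine
Cohen-Macaulay variety $X$ and a closed subset $Y$ of codimension at
least three one has \cite[Sections 2 and 3]{Ha}
\[
H^1(X-Y,\Ocal_X)\simeq H^2_Y(X,\Ocal_X)=0
\]
So the local solutions can be corrected and glued to one rational
function. It satisfies \eqref{eq:rec} for all $D$, since every $D$ meets
$X_N-Y$.

The functions that satisfy \eqref{eq:rec} for all $D$ form an affine
subspace of $\Pi^{-1}\Ocal(X_N)\otimes W^{\otimes N}$, where $\Pi$ is the
product of the $Q_J$ over all channels. This subspace is stable because
the lower amplitudes are covariant. Averaging gives $A_N$.
\end{proof}

%=====================================================================
\section{A converse to the soft theorems}\label{sec:soft}

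We now decide when a local solution exists along $v_i=0$ and $w_i=0$.
For a linear form $e$ on $W_h$, extended by zero, define operators on $W$ by
\[
g^H(e)\,x=(e\otimes1\otimes\beta)(c^H\otimes x)\qquad\text{if }H\geq0
\]
and by the same formula with $\beta'$ if $H<0$. The operator $g^H(e)$
raises the helicity by $H-h$. The following cases define
\emph{one-particle charges} $q(v,w)$, where $v^\alpha$ and $w^\alpha$ are
the components of $v$ and $w$.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
(h,H)&g=g^H(e)\text{ is called}&q(v,w)\\\hline
\pm(1,1)&\text{a gauge operator}&g\\
(\tfrac32,2)&\text{an element of }G^+&w^\alpha g\\
(-\tfrac32,-2)&\text{an element of }G^-&v^\alpha g\\
\pm(2,2)&\text{a gravitational operator}&v^\alpha w^{\alpha'}g
\end{array}
\end{equation}
The symmetry of $c^H$ gives $\beta(gx,y)=(-1)^{H+|g||x|}\beta(x,gy)$ for
$H>0$, and the same identity with $\beta'$ for $H<0$. In all four rows it
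follows that
\begin{equation}\label{eq:pair}
\beta\circ\big(q(v,-w)\otimes1+1\otimes q(v,w)\big)=0
\end{equation}

\begin{definition}[Conserved. Tame]
The operators $\hat q=\sum_jq(v_j,w_j)_j$ are called charges. A function
is conserved if it is annihilated by all charges. A coupling is weakly
tame if for every singular leg, its helicity and the weight of its vertex
form a pair $(h,H)$ listed in \eqref{eq:table}. It is tame if in addition
every gravitational operator is diagonalizable.
\end{definition}
A coupling with only helicities $|h|\leq1$ is tame, since its singular
legs have $(h,H)=\pm(1,1)$. For a diagonalizable gravitational operator
$g$, on each component of $X_n$,
\begin{equation}\label{eq:equiv}
\textstyle\sum_jk_j\,g_jA=0\qquad\Longleftrightarrow\qquad g_1A=\ldots=g_nA
\end{equation}
To see the forward implication, decompose $A$ into joint eigenvectors of
the $g_j$, with eigenvalues $\kappa_j$. A nonzero summand forces
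$\sum\kappa_jk_j=0$ identically. Evaluating where $k_i=-k_j\neq0$ and the
other momenta vanish gives $\kappa_i=\kappa_j$.

\begin{theorem}[Conservation is the only obstruction]\label{thm:soft}
Let $(A_3,\ldots,A_n)$ be a recursive amplitude.
\begin{itemize}
\item[\textnormal{(a)}] If $c$ is weakly tame, $n\geq3$, and the sequence
extends by one step, then $A_n$ is conserved.
\item[\textnormal{(b)}] If $c$ is tame, $n\geq4$, and $A_n$ is conserved,
then the sequence extends by one step.
\end{itemize}
\end{theorem}
\begin{proof}
Label the legs $0,1,\ldots,n$. Let $S$ be an irreducible component of
$\{v_0=0\}\simeq\C^2\times X_n$. We show that there is a local solution
at $S$ if and only if the charges with $H>0$ annihilate $A_n$ on the
corresponding component of $X_n$. Diagonalizability is needed only for
`if'. Permutation and mirror symmetry then give (a), and together with
Proposition \ref{prop:global} they give (b). We may apply a linear form
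$e$ on $W_h$ to leg $0$ and treat each $e$ separately.

\emph{Coordinates.}
Write $v_0=(u,z)^T$ and $v_j=(u_j,z_j)^T$. At the generic point of $S$
either $v_1,v_2$ or $w_1,w_2$ are independent, so momentum conservation
can be solved for the other pair. Hence the local ring $\Ocal$ of $S$ in
$X_{n+1}$ is regular with parameters $u,z$. The $z_j$ and $[0j]$ are
units in $\Ocal$. The only channels whose $Q_J$ vanish on $S$ are those
with $J=\{0,j\}$. So the prescribed poles through $S$ are along the prime
divisors $\an{0j}=uz_j-zu_j=0$. These coincide if $S$ lies over $X_3^+$,
which does not affect the argument.

\emph{A candidate.}
Set $t_j=z/z_j$. On $\an{0j}=0$ we have $v_0=t_jv_j$, and
$k_0+k_j=v_j(w_j+t_jw_0)^T$. The left factor in \eqref{eq:fusion} is
evaluated on $X_3^+$, where its three square brackets are
$[0j]$, $t_j[0j]$, $[0j]$. Let $\widetilde A$ be an extension of $A_n$ to
the ambient space, regular at the generic point of the given component.
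Then
\begin{equation}\label{eq:Phi}
\Phi=\sum_{j=1}^n\sum_{H\geq0}\frac{[0j]^{H-1}}{\an{0j}}\;t_j^{H-2h}\;
g^H(e)_j\,\widetilde A(\ldots,w_j+t_jw_0,\ldots)
\end{equation}
has the prescribed pole along every prime divisor through $S$, except
possibly $z=0$. The difference between $\Phi$ and a local solution would
have poles only along $z=0$. So a local solution exists if and only if
\begin{equation}\label{eq:crit}
\text{there is a }\Psi\in\Ocal[1/z]\text{ such that }
\Phi-\Psi\text{ is regular along }z=0
\end{equation}
Terms with $H\geq2h$ are regular along $z=0$ and may be discarded. Since
$c$ is weakly tame, at most one $H$ remains. If one does, set $g=g^H(e)$
and $m=2h-H\in\{1,2\}$. Then
\begin{equation}\label{eq:lead}
z^m\Phi\big|_{z=0}=\frac1u\sum_j[0j]^{H-1}z_j^{m-1}g_j\widetilde A\,\Big|_{z=0}
\end{equation}

\emph{Necessity.}
If \eqref{eq:crit} holds then $z^m\Psi\in\Ocal$, so \eqref{eq:lead} lies
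in $\Ocal/z$. Hence the sum in \eqref{eq:lead} vanishes at $u=0$, that
is, on $S$. Since $w_0$ is arbitrary, this is the conservation law for
$g$. For $m=2$ one also exchanges the roles of $u$ and $z$ to get all of
its components.

\emph{Sufficiency for $m=1$.}
By conservation, \eqref{eq:lead} lies in $\Ocal/z$. Lift it to
$\psi\in\Ocal$ and take $\Psi=\psi/z$.

\emph{Sufficiency for $m=2$.}
By \eqref{eq:equiv}, all $g_jA_n$ are equal to one Lorentz invariant
function $B$. In \eqref{eq:Phi} we may replace every $g_j\widetilde A$ by
the same extension $\widetilde B$ of $B$, which does not change the poles
along $\an{0j}=0$. Up to terms regular along $z=0$ we get
\[
\Phi=\frac1{z^2}\sum_j\frac{[0j]z_j^2}{\an{0j}}\,\widetilde B
+\frac1z\sum_j\frac{[0j]z_j}{\an{0j}}\;w_0\cdot\partial_{w_j}\widetilde B
\]
Substitute $uz_j=\an{0j}+zu_j$ and use momentum conservation in the form
$\sum_j[0j]v_j=0$. This gives
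\[
\frac1{z^2}\sum_j\frac{[0j]z_j^2}{\an{0j}}
=\frac1{u^2}\sum_j\frac{[0j]u_j^2}{\an{0j}}
\]
so the first term is regular along $z=0$. The second has a simple pole
with coefficient $u^{-1}\sum_j[0j]\,w_0\cdot\partial_{w_j}\widetilde B$.
The vector field here is the Lorentz generator given by the traceless map
$w\mapsto\det(w_0\,w)\,w_0$. It is tangent to $X_n$ and annihilates $B$.
So the sum vanishes on $S$, and we conclude as for $m=1$.
\end{proof}

\begin{lemma}[Residues are conserved]\label{lem:res}
Let $c$ be weakly tame and let $(A_3,\ldots,A_N)$ be a recursive
amplitude with $N\geq4$. Then $\hat qA_N$ is a polynomial for every
charge $\hat q$.
\end{lemma}
\begin{proof}
Both factors in \eqref{eq:fusion} are conserved by Theorem
\ref{thm:soft}(a). The contributions of the two contracted legs cancel by
\eqref{eq:pair}, so $\hat qF_J=0$ on $D$. By (G2) and \eqref{eq:rec},
$\hat qA_N$ is regular along every prime divisor, and $X_N$ is normal.
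\end{proof}

%=====================================================================
\section*{Part II}
\addcontentsline{toc}{section}{Part II}
In this part we ask whether the amplitudes can be kept conserved at every
step.

\section{Unitary couplings that pass the test are tame}\label{sec:unitary}

In this section $c$ is unitary and passes the four-particle test. The
first lemma is a version of the pole counting in \cite{MR1,AHH}.

\begin{lemma}[Pole counting]\label{lem:count}
Suppose $H>0$ and $c^H\neq0$. Let $h$ be the largest helicity that occurs
in a vertex of weight $H$. If $2h>H$, then $h=H\in\{1,2\}$.
\end{lemma}
\begin{proof}
Let $T=\{h'\mid c_{h,h',H-h-h'}\neq0\}$. This set is finite, nonempty and
stable under $h'\mapsto H-h-h'$. For $h'\in T$ let $A$ be the component
of $A_4$ with helicities $(h,h',-h',-h)$ and bidegree $(H-1,H-1)$.

In this bidegree, the pole along $D_{ij}$ comes from a vertex of weight
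$H$ containing the legs $i,j$ and a vertex of weight $-H$ containing the
other two. Therefore:
\begin{itemize}
\item $A$ has a pole along $D_{12}$. Indeed, write
$c_{h,h',H-h-h'}=\sum_\nu a_\nu\otimes x_\nu$ with orthonormal $x_\nu$.
By unitarity the residue is, up to the order of the factors, a nonzero
function times $\sum_\nu a_\nu\otimes a_\nu^*$, which is nonzero.
\item $A$ has a pole along $D_{13}$ only if $-h'\in T$.
\item $A$ has a pole along $D_{14}$ only if $c_{h,-h,H}\neq0$, and this
implies $H\leq h$.
\end{itemize}

Consider the open set where the $2\times4$ matrices $(v_i)$ and $(w_i)$
have rank two. It meets each $D_{ij}$. There the two row spaces are
orthogonal complements, so complementary minors are proportional and
$\rho=[12]/\an{34}$ is a unit. Set $s_2=\an{12}\an{34}$,
$s_3=\an{13}\an{42}$, $s_4=\an{14}\an{23}$. Then $s_2+s_3+s_4=0$ and
$Q_{1j}=\pm\rho s_j$. A rational function invariant under
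$\GL_2\times\GL_2$ and the little group is a function of the cross ratio
$s_2/s_3$. Comparing weights and bidegrees gives
\[
A=\rho^{H-1}\an{34}^{2(h+h')}\an{24}^{2(h-h')}\;\phi(s_2,s_3)
\]
with $\phi$ rational and homogeneous of degree $H-1-2h\leq-2$. The
prefactor is a unit along $D_{12},D_{13},D_{14}$. So $\phi$ has at most
simple poles, only at the $s_j=0$, and it has one at $s_j=0$ exactly if
$A$ has one along $D_{1j}$. Since $\phi\neq0$, it has at least $2h+1-H$
poles. In particular $2h\leq H+2$.

Suppose $h\neq H$. Then $T$ is not stable under $h'\mapsto-h'$, for
otherwise it would be stable under a nonzero translation. Choose
$h'\in T$ with $-h'\notin T$. Then $\phi$ has exactly two poles, at
$s_2=0$ and $s_4=0$. Hence $H=2h-1$ and $H\leq h$, which forces $h=H=1$,
a contradiction. So $h=H$, and $2h\leq H+2$ gives $H\leq2$.
\end{proof}

By this lemma and its mirror image, $c$ is weakly tame. Hence $A_3$ is
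conserved, by Theorem \ref{thm:soft}(a). Also, in a vertex of weight $1$
all helicities are at most $1$, and so at least $-1$. Therefore gauge
operators vanish on $W_{\pm3/2}$.

\begin{prop}[Sectors]\label{prop:sectors}
The coupling $c$ is tame. There is a graded $\beta$-orthogonal
decomposition $W=W^0\oplus\cdots\oplus W^r$ with
$c\in\bigoplus_a(W^a)^{\otimes3}$ and the following properties. The
summand $W^0$ has no nonzero operators in the last three rows of
\eqref{eq:table}. For each summand $W^a$ with $a\geq1$:
\begin{itemize}
\item[\textnormal{(i)}] The gravitational operators are scalars, not all
zero.
\item[\textnormal{(ii)}] For $g\in G^+$ and $\bar g\in G^-$ the
anticommutator $\{g,\bar g\}$ is a scalar. This is a perfect pairing of
$G^+$ with $G^-$, and $\{G^+,G^+\}=\{G^-,G^-\}=0$.
\item[\textnormal{(iii)}] The gauge operators commute with $G^+$ and $G^-$.
\end{itemize}
\end{prop}
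\begin{proof}
Take a maximal decomposition of $W$ into graded, $*$-stable,
$\beta$-orthogonal summands along which $c$ splits. Each summand is
unitary, and it passes the test by projection of $A_4$. Let $W^0$ be the
sum of those without a nonzero gravitational operator. In these
$G^\pm=0$, by Lemma \ref{lem:count} with $H=2$ and its mirror image. It
remains to prove (i), (ii), (iii) for indecomposable $W$. Tameness then
follows from (i).

We first claim that an operator $g$ is a scalar if it preserves helicity,
is $\beta$-symmetric, and satisfies $\sum_jk_jg_jA_3=0$. Since $k_1,k_2$
are generically independent on $X_3^\pm$, the last condition is
equivalent to $g_1c=g_2c=g_3c$. By Definition \ref{def:unitary}, the
operator $*g*^{-1}$ has the same three properties, and it is the
Hermitian adjoint of $g$. So we may assume that $g$ is Hermitian and
commutes with $*$. Its eigenspaces are then graded, $*$-stable and
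$\beta$-orthogonal, and $c$ splits along them. So there is only one
eigenspace. This proves the claim, and (i).

For (ii), the anticommutator of the charges of $g$ and $\bar g$ is
$\sum_jk_j\{g,\bar g\}_j$, and it annihilates $A_3$. The identity
\eqref{eq:pair} is preserved by graded commutators, so $\{g,\bar g\}$ is
$\beta$-symmetric. By the claim it is a scalar.

Given $g=g^2(e)\neq0$, define $\bar e(x^*)=\overline{e(x)}$ and
$\bar g=g^{-2}(\bar e)$. If $g:W_h\to W_{h+1/2}$ is
$x\mapsto\sum a\,\beta(b,x)$, then by unitarity
$\bar g:W_{h+1/2}\to W_h$ is a nonzero multiple of
$y\mapsto\sum b^*\beta(a^*,y)$. This is the adjoint $g^\dagger$ up to
sign. Take the smallest $h$ with $gW_h\neq0$. Then $\bar gW_h=0$, so on
$W_h$ the operator $\{g,\bar g\}$ is a nonzero multiple of
$g^\dagger g\neq0$. Together with the mirror argument, this shows that
the pairing is perfect.

Let $g,g'\in G^+$ with $g\neq0$, and set $\zeta=\{g,g'\}$. Then
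$\sum_jw_jw_j^T\zeta_jA_3=0$. The three matrices $w_jw_j^T$ are
generically independent on $X_3^+$. Hence $\zeta_2c^2=0$, and so
$\zeta g=0$. Choose $\bar g$ with $\{g,\bar g\}=1$. It commutes with
$\zeta$, because $\{g,\bar g\}$ and $\{g',\bar g\}$ are scalars.
Therefore $\zeta=\zeta g\bar g+\bar g\zeta g=0$. The mirror argument
applies to $G^-$.

For (iii), let $\gamma$ be a gauge operator. It leaves $c$, $\beta$ and
$\beta'$ infinitesimally invariant. It also satisfies $e\circ\gamma=0$
for every linear form $e$ on $W_{\pm3/2}$. So it commutes with
$g^{\pm2}(e)$.
\end{proof}

%=====================================================================
\section{The four-particle test suffices}\label{sec:main}

For $N\geq4$ let $\Fl$ be the variety of flags
$U\subseteq V\subseteq\C^N$ with $\dim U=2$ and $\dim V=N-2$. We also
write $U$ and $V$ for the tautological bundles, and $S_\mu$ for Schur
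functors.

We use Bott's theorem \cite{Bo} in the following form. Let
$\alpha\in\Z^2$, $\mu\in\Z^{N-4}$, $\nu\in\Z^2$ be weakly decreasing, and
consider the bundle and the sequence
\[
S_\alpha(\C^N/V)\otimes S_\mu(V/U)\otimes S_\nu U
\qquad\qquad
\lambda=(\alpha,\mu,\nu)+(N-1,\ldots,1,0)
\]
If $\lambda$ has a repeated entry, the bundle has no cohomology.
Otherwise its cohomology is an irreducible representation of $\GL_N$,
located in the degree equal to the number of pairs $i<j$ with
$\lambda_i<\lambda_j$.

\begin{lemma}[No odd cohomology]\label{lem:bott}
For all $a,b\in\Z$ and all $\mu$, the bundle
$\det(\C^N/V)^a\otimes S_\mu(V/U)\otimes(\det U)^b$ has no cohomology in
odd degrees.
\end{lemma}
\begin{proof}
Suppose $\lambda$ has no repeated entry. It decreases within each of the
three blocks. Its first two entries are consecutive integers, so any
other entry exceeds both or neither. The same holds for its last two
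entries. Hence the pairs $i<j$ with $\lambda_i<\lambda_j$ come in twos.
\end{proof}

\begin{prop}[Restoring conservation]\label{prop:restore}
Suppose $c$ is unitary or has only helicities $|h|\leq1$. If
$(A_3,\ldots,A_N)$ is a recursive amplitude with $N\geq4$, then $A_N-P$
is conserved for some contact term $P$.
\end{prop}
\begin{proof}
\emph{Reduction to one sector.}
In the unitary case, the projection onto $W^a$ is a gravitational
operator for each $a\geq1$. By Theorem \ref{thm:soft}(a) and
\eqref{eq:equiv}, the lower amplitudes have no components that mix
different $W^a$. Hence neither do the prescribed poles of $A_N$. So the
mixed components of $A_N$ form a contact term, which we subtract. We may
now assume $W=W^a$. The gravitational charges then vanish identically, by
momentum conservation. Properties (ii) and (iii) of Proposition
\ref{prop:sectors} hold, possibly with $G^\pm=0$. The same is true
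without any reduction if all $|h|\leq1$.

\emph{Reduction to one bidegree.}
The function $A_N$ is a finite sum of covariant functions $A$ of bidegree
$(a,b)$, and we treat each separately. The charges are bihomogeneous, so
every $\hat qA$ is a polynomial by Lemma \ref{lem:res}. If $a<0$ or
$b<0$, then $\hat qA$ has negative degree in the $v_i$ or in the $w_i$,
so it vanishes. Assume now $a,b\geq0$.

\emph{The bundle of conserved vectors.}
Let $X^\circ\subseteq X_N$ be the open set where the $2\times N$ matrices
$(v_i)$ and $(w_i)$ have rank two. Let $U$ be the row space of $(w_i)$
and $V$ the kernel of $(v_i)$. Momentum conservation says $U\subseteq V$,
and $X^\circ\to\Fl$ is a principal $\GL_2\times\GL_2$-bundle. Lorentz
invariant functions of bidegree $(a,b)$ are sections of
\[
L=\det(\C^N/V)^a\otimes(\det U)^{-b}
\]

By (ii), the operators $g_j$ and $\bar g_j$ with $g\in G^+$ and
$\bar g\in G^-$ satisfy the Clifford relations of $\C^N\otimes G^+$ and
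its dual. Therefore
\[
W^{\otimes N}\simeq\Lambda(\C^N\otimes G^+)\otimes W'
\]
where $W'$ is the common kernel of the $\bar g_j$, the $g_j$ act by
exterior multiplication, and the $\bar g_j$ act by contraction. By (iii),
the gauge charges act on the factor $W'$ only. Let $W''\subseteq W'$ be
their common kernel. The charges of $G^-$ are the contractions with
linear forms that vanish on $V\otimes G^+$, so their common kernel in the
first factor is $\Lambda(V\otimes G^+)$. The charges of $G^+$ are the
multiplications by elements of $U\otimes G^+$. Hence the common kernel of
all charges is the subbundle
\[
\Ical\simeq(\det U)^{\dim G^+}\otimes\Lambda\big((V/U)\otimes G^+\big)\otimes W''
\]
of the trivial bundle $W^{\otimes N}$ on $\Fl$. The middle factor is a
direct sum of bundles $S_\mu(V/U)$. So Lemma \ref{lem:bott} gives
\begin{equation}\label{eq:H1}
H^1(\Fl,L\otimes\Ical)=0
\end{equation}

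\emph{The correction.}
The function $A$ is a rational section of $L\otimes W^{\otimes N}$. On
$X^\circ$ the charges together define a bundle map of constant rank with
kernel $\Ical$, and all $\hat qA$ are regular. Hence the image of $A$ in
$L\otimes(W^{\otimes N}/\Ical)$ is a global regular section. By
\eqref{eq:H1} it lifts to some $P\in H^0(\Fl,L)\otimes W^{\otimes N}$,
and $A-P$ is conserved.

Since $a,b\geq0$, the products of $a$ angle brackets and $b$ square
brackets span a nonzero subrepresentation of $H^0(\Fl,L)$. By
irreducibility they span all of it. So $P$ is a polynomial on all of
$X_N$, also when $N=4$. Finally, the charges commute with permutations
and with the little group, acting on arguments and values together. So
the set of such $P$ is a stable affine space, and averaging makes $P$
covariant.
\end{proof}

\begin{theorem}[Sufficiency and classification]\label{thm:main}
Suppose $c$ is unitary or has only helicities $|h|\leq1$. If $c$ passes
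the four-particle test, then it has a complete recursive amplitude. More
precisely, let $(A_3,\ldots,A_n)$ be a recursive amplitude with $n\geq4$.
\begin{itemize}
\item[\textnormal{(a)}] The following are equivalent: it extends to a
complete recursive amplitude; it extends by one step; $A_n$ is conserved.
\item[\textnormal{(b)}] The functions $A_n'$ for which
$(A_3,\ldots,A_{n-1},A_n')$ extends to a complete recursive amplitude
form a nonempty affine space over the space $\mathcal{C}_n$ of conserved
contact terms with $n$ legs.
\end{itemize}
Thus the complete recursive amplitudes are in bijection with
$\prod_{n\geq4}\mathcal{C}_n$.
\end{theorem}
\begin{proof}
The coupling is tame, in the unitary case by Proposition
\ref{prop:sectors}. If the sequence extends by one step, then $A_n$ is
conserved by Theorem \ref{thm:soft}(a). If $A_n$ is conserved, then
$A_{n+1}$ exists by Theorem \ref{thm:soft}(b). It can be chosen conserved
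by Proposition \ref{prop:restore}, since a contact term does not change
the poles. Repeating this proves (a).

By (a), the functions in (b) are the conserved covariant solutions of
\eqref{eq:rec}. One exists by Proposition \ref{prop:restore}. Two
solutions differ by a function without poles, which is a polynomial by
normality. This proves (b). The bijection is obtained by choosing an
origin in each of these affine spaces.
\end{proof}

For example, in a supergravity theory any contact term that is
supersymmetric and gauge invariant can be added to a conserved amplitude,
and the result can be completed to all numbers of legs.

\begin{corollary}[Homogeneous couplings]\label{cor:hom}
In Theorem \ref{thm:main}, suppose $c$ passes the test and all vertices
have weight $\pm H$, where $H\geq0$. Then there is a complete recursive
amplitude in which $A_N$ is homogeneous of degree
\[
d_N=(N-2)H-2(N-3)
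\]
where each spinor has degree $\frac12$. It is unique if and only if no
$\mathcal{C}_N$ has a nonzero element of degree $d_N$.
\end{corollary}
\begin{proof}
If the lower amplitudes have these degrees, then the prescribed poles
have degree $d_N$. The part of degree $d_N$ of a conserved solution is
then again a conserved solution. Now apply Theorem \ref{thm:main} at each
step.
\end{proof}
For YM and GR all helicities are $\pm H$, with $H=1$ and $H=2$
respectively. Contact terms then have degree at least $NH>d_N$. So the
existence and uniqueness of recursive amplitudes in \cite{NR} follow from
the case of four legs. For YM this includes every Lie algebra with a
nondegenerate invariant symmetric form.

\begin{remark}[Reality and parity]
Suppose a finite group acts on recursive amplitudes by linear or
antilinear maps in each number of legs, and fixes $A_3$. If it fixes
$A_3,\ldots,A_{n-1}$, then it preserves the affine space in Theorem
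\ref{thm:main}(b), and so has a fixed point there. Hence the complete
amplitude can be chosen invariant.
\end{remark}

%=====================================================================
\section{No finite test suffices without unitarity}\label{sec:counter}

Theorem \ref{thm:main} needs no unitarity up to helicity one. We show
that at the next helicity it fails, even if four is replaced by any
larger number.

\begin{theorem}[Late failure]\label{thm:counter}
For every $n\geq4$ there is a coupling with only helicities
$|h|\leq\frac32$ that passes the $n$-particle test and fails the
$(n+1)$-particle test.
\end{theorem}
The proof takes up the rest of this section. Set $r=n-3$.
\step
{\bf The coupling.}
A basis of $W$ consists of the particles introduced below, and for each
particle $a$ a separate antiparticle $\bar a$ of opposite helicity. The
form $\beta$ pairs $a$ only with $\bar a$, and $\beta(\bar a,a)=1$. Each
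term that we write involves distinct basis vectors. We give it for one
ordering of the legs, and its permutations are understood. A particle
inside a bracket stands for its leg.

Start with particles $\chi_0,z_1,\sigma$ of helicities $1,1,0$, and put
\[
C_0=[12]^2\;\chi_0\otimes z_1\otimes\sigma
\]
into $A_3$ on $X_3^+$. For $i=1,\ldots,r$, stage $i$ starts from a term
with $i+2$ legs of the form
\begin{equation}\label{eq:C}
C_{i-1}=[\chi_{i-1}z_i]^m\,R\;\;\chi_{i-1}\otimes z_i\otimes\ell
\qquad m\in\{1,2\}
\end{equation}
or from the mirror image of such a term. Here $\ell$ is a tensor product
of particles, and $R$ is up to sign a product of brackets that do not
involve the leg $\chi_{i-1}$. We describe the case \eqref{eq:C}. In the
other case the whole stage is carried out in the mirror theory, with the
antiparticles normalized using $\beta'$.

Introduce $y_i,y_i',\psi_i$ of helicities $1-m$, $\frac12(1-m)$,
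$\frac32$. Introduce $x_i,x_i',\chi_i$ whose helicities are $\frac12$
less than those of $y_i,y_i',z_i$ respectively. \emph{At the last stage,
$\chi_r$ and all terms containing $\chi_r$ or $\bar\chi_r$ are omitted.}
With $M=(\an{12}\an{13})^{m-1}$, add
\[
E_i=M\,\big(\an{13}\;x_i\otimes y_i'+\an{23}\;y_i\otimes x_i'\big)\otimes\bar\chi_{i-1}
\]
to $A_3$ on $X_3^-$. Add to $c$ the vertices of weight two
\begin{equation}\label{eq:psi}
\psi_i\otimes\big(y_i\otimes\bar x_i+y_i'\otimes\bar x_i'+z_i\otimes\bar\chi_i\big)
\end{equation}
Define the following function of $i+3$ legs, in which leg $3$ takes the
place of $z_i$ in $R$:
\begin{multline}\label{eq:B}
B_i=\frac{\an{12}^{2m-2}[23]^{m-1}R}{[12]}\,
\Big([23]\;x_i\otimes y_i'\otimes z_i+[31]\;y_i\otimes x_i'\otimes z_i\\
+(-1)^{|y_i'|}[12]\;y_i\otimes y_i'\otimes\chi_i\Big)\otimes\ell
\end{multline}
For $i<r$ let $C_i$ be the last of its three terms, a polynomial. With
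the choice $z_2=y_1'$, the coefficients of $C_0,C_1,C_2$ are up to sign
\[
[\chi_0z_1]^2\qquad\qquad
[\chi_1y_1']\,\an{y_1y_1'}^2\qquad\qquad
\an{\chi_2y_1}^2
\]
The third is the mirror image of the first if we set $z_3=y_1$. So the
construction continues periodically, with $m=2,1,2,1,\ldots$ and a change
of chirality after every two stages. All helicities satisfy
$|h|\leq\frac32$.
\step
{\bf The charges.}
Call the $x_i,x_i',\chi_i$ \emph{active}. Call all other particles, and
the antiparticles of the active ones, \emph{inert}. Only active and inert
vectors occur in $c$.

The terms $C_0$ and $E_i$ are polynomial. The singular legs are the
$\psi_i$, and for $m=2$ the $\bar x_i$, in \eqref{eq:psi}. They have
$(h,H)=\pm(\frac32,2)$, so $c$ is tame. The operator associated to
$\bar x_i$ annihilates all active and inert vectors. The operator
$g^{(i)}$ associated to $\psi_i$ acts by
\[
x_i\mapsto y_i\qquad x_i'\mapsto y_i'\qquad\chi_i\mapsto z_i
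\]
It annihilates all other active and inert vectors, and it maps
antiparticles to antiparticles. So a function whose legs are all inert is
conserved, and so is $C_0$. The $E_i$ are conserved because
$w_1\an{13}+w_2\an{23}=0$ on $X_3$. The $B_i$ with $i<r$ are conserved
because $w_1[23]+w_2[31]+w_3[12]=0$.

\begin{lemma}[The test with $n$ legs is passed]
There is a recursive amplitude $(A_3,\ldots,A_n)$ such that for
$N\geq4$, all legs of $A_N-B_{N-3}$ are inert.
\end{lemma}
\begin{proof}
Suppose the lower amplitudes have this form. Each of their terms has at
most one active leg, and $\beta$ joins an active leg of one term to its
antiparticle in another. The result has an active leg only if the second
term has one. The second term then belongs to some $E_i$, and the first
is $C_{i-1}$, with $i=N-3$.

We check that $B_i$ has the pole prescribed by this pair. On $[12]=0$
write $w_1=t_1w$, $w_2=t_2w$ and $v=t_1v_1+t_2v_2$. Then
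$\an{1v}=t_2\an{12}$ and $\an{2v}=-t_1\an{12}$, so the prescribed pole is
\[
\frac{(t_2\an{12}^2)^{m-1}\,[w3]^m\,R}{[12]}\;
\big(t_2\,x_i\otimes y_i'-t_1\,y_i\otimes x_i'\big)\otimes z_i\otimes\ell
\]
This agrees with \eqref{eq:B}, because $t_2[w3]=[23]$ and
$-t_1[w3]=[31]$. For $N=4$ the locus $[12]=0$ has a second component,
where all $w_j$ are proportional. No pole is prescribed there, and $B_1$
has none. So all poles that are not supplied by $B_i$ have only inert
legs.

If $N\geq5$, then $A_{N-1}$ is conserved, since $N-4<r$. By Theorem
\ref{thm:soft}(b) some solution exists. Take its part with only inert
legs and add $B_{N-3}$.

If $N=4$, the remaining poles come from joining $E_i$ to \eqref{eq:psi}
along $x_i$ or $x_i'$. They lie in the component
$\tau=\psi_i\otimes y_i\otimes y_i'\otimes\bar\chi_{i-1}$, whose legs we
label $0,1,2,3$. By \eqref{eq:Phi}, they are
\[
\frac{[0j]\an{j3}}{t_j\an{0j}}\,M\,\tau
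\qquad\text{along }D_{0j}\text{ for }j=1,2\text{, where }v_0=t_jv_j
\]
We have $t_1=\an{02}/\an{12}$ on $D_{01}$ and $t_2=\an{01}/\an{21}$ on
$D_{02}$, and $[01]\an{13}+[02]\an{23}=0$. So the function
\[
\frac{[01]\an{12}\an{13}}{\an{01}\an{02}}\,M\,\tau
\]
has these two poles. It has no pole where all $v_j$ are proportional,
since every angle bracket vanishes to first order there. Let $A_4$ be
$B_1$ plus the sum of these functions over all stages.
\end{proof}

\begin{lemma}[The test with $n+1$ legs is failed]
There is no recursive amplitude $(A_3,\ldots,A_{n+1})$, whatever contact
terms are chosen.
\end{lemma}
\begin{proof}
Suppose there is one. Then $A_3,\ldots,A_n$ are conserved by Theorem
\ref{thm:soft}(a). We show by induction on $i\leq r$ that the coefficient
of $\chi_{i-1}\otimes z_i\otimes\ell$ in $A_{i+2}$ is nonzero, with
$\ell$ as in \eqref{eq:C}. For $i=1$ this holds on $X_3^+$.

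Assume it for $i$. Let $f_1,f_2,f_3$ be the coefficients in $A_{i+3}$ of
the three tensors in \eqref{eq:B}, with $f_3=0$ if $i=r$. The only vertex
that contains both $x_i$ and $y_i'$ is in $E_i$. So the residue of $f_1$
along $[12]=0$, or along $D_{34}$ if $i=1$, is a single product of two
nonzero functions. This product is nonzero, because every null momentum
$vw^T$ splits as $v_1w^T+v_2w^T$ with $v_1,v_2$ independent. Hence
$f_1\neq0$.

The component $y_i\otimes y_i'\otimes z_i\otimes\ell$ of the conservation
law for $g^{(i)}$ is
\[
w_1f_1+w_2f_2\pm w_3f_3=0
\]
Since $w_1$ and $w_2$ are generically independent, $f_3\neq0$. For $i<r$
this is the induction step. For $i=r$ it is a contradiction.
\end{proof}

These two lemmas prove Theorem \ref{thm:counter}.
\step
It remains open whether Theorem \ref{thm:main} holds for massive
particles. The argument in Section \ref{sec:main} does not carry over,
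since it uses the action of $\GL_N$ on massless spinors.

%=====================================================================
\end{document}
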